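# A dressed effective equation for the sine-Gordon kink front in 2+1 dimensions, with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a kink front of the damped, driven sine-Gordon equation in 2+1 dimensions as it meets an inhomogeneity of strength $\varepsilon$. Gatlik, Dobrowolski and Kevrekidis proposed an effective equation for this motion and tested it numerically. We prove that its error over the collision time $\varepsilon^{-1/2}$ is $O(\varepsilon)$, and that this order is sharp. Adding the kink width as a second collective variable does not improve the order. We then construct an explicit variational equation, for the position alone, whose error is $O(\varepsilon^2)$ for prepared data and $O(\varepsilon^{5/4})$ without preparation. With damping, the front persists forever and prepares itself, and for captured fronts the bounds hold for all time. We also obtain the first-order splitting of the transverse modes of a trapped front, with no fitted parameter.

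## 1 Introduction

Coherent structures of nonlinear field theories often behave as particles or strings, and much of what is known about them comes from reduced equations for their position. The sine-Gordon kink is a standard example, because it describes a fluxon in a Josephson junction with losses, bias and defects [2,3]. In two spatial dimensions the kink becomes a front, whose position depends on the transverse variable [4].

Gatlik, Dobrowolski and Kevrekidis [1] derived a 1+1 dimensional equation for such a front in a heterogeneous medium by inserting a rigid kink into a nonconservative Lagrangian. Later models add a variable width, both for kinks in one dimension [5] and for $\phi^4$ fronts on a curved background [6]. These models agree well with simulations, but they come without error estimates.

Rigorous results are available in neighboring settings. They cover perturbed kinks in one dimension [7,8] and thin interfaces that follow surfaces of zero or prescribed mean curvature [9–11]. We know of none for a damped, driven front in a medium that varies in both directions on the scale of the kink itself. A difficulty here is that no spectral gap separates the transverse vibrations of the front from the radiation.

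In this article we prove such estimates. We also construct a model whose error is of order $\varepsilon^2$, whereas the rigid and position–width models both have errors of order $\varepsilon$. Several ingredients have earlier origins. The dressing of a kink by an impurity goes back to [12], and massive modes are eliminated formally from domain wall actions in [13,14]. The proofs use an orthogonal decomposition as in [7,11], Kreiss's idea of estimating time derivatives [15], and a normal form in the spirit of [16].

The article is arranged as follows. Section 2 defines the system and the new model. Section 3 states the error bounds and compares the models. Section 4 treats the spectrum of a trapped front, and Section 5 concludes. Appendices A, B and C contain the proof of the main theorem.

## 2 Model and Theoretical Analysis

### 2.1 System Description

We consider
$$\phi_{tt}+\alpha\phi_t-\partial_x(\mathcal F\phi_x)-\phi_{yy}+\sin\phi=-\Gamma,\qquad \mathcal F=1+\varepsilon g(x,y),\tag{1}$$
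for $x\in\mathbb R$, with period $L_y$ in $y$. The function $g$ is smooth, with all derivatives bounded. Put $\delta=\sqrt\varepsilon$, fix $\Lambda\ge1$ and $T>0$, and assume
$$0\le\alpha\le\Lambda\delta,\qquad |\Gamma|\le\Lambda\varepsilon,\qquad 1\le L_y\le\Lambda/\delta .\tag{2}$$
In this regime inertia, tension, friction, bias and pinning can all compete. Speeds are of order $\delta$, a collision lasts a time of order $1/\delta$, and the front can bend by an amount of order one.

We call the system *damped* if $\alpha\ge\delta/\Lambda$. We set $I=[0,\infty)$ in that case and $I=[0,T/\delta]$ otherwise. Constants $c,C>0$ depend only on $\Lambda$, $T$ and the bounds on $g$.

Let $K(z)=4\arctan e^z$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathbb R_z)$. The front $X(t,y)$ and the deformation $\eta(t,z,y)$ are defined by
$$\phi=-\arcsin\Gamma+K(z)+\eta,\qquad z=x-X(t,y),\qquad\langle\eta,K'\rangle=0 .\tag{3}$$
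Derivatives of $\eta$ in $t$ and $y$ are taken at fixed $z$.

All norms are averaged in $y$. Thus $\|v\|^2=L_y^{-1}\iint v^2\,dz\,dy$, with no $z$ integral for functions of $y$ alone, and the spatial norms $H^k$ are normalized in the same way. Smooth data, with all derivatives of $\eta$ and $\eta_t$ square integrable, are called *admissible* if at $t=0$
$$\delta(\|X_t\|+\|X_y\|)+\|X_{yy}\|_{H^7}+\|X_{ty}\|_{H^7}+\|\eta\|_{H^9}+\|\eta_t\|_{H^8}\le\Lambda\varepsilon .\tag{4}$$
This allows straight or gently bent kinks, with or without Lorentz contraction, placed anywhere in the medium.

### 2.2 Dressed Lagrangian Model

We use the notation
$$D=\partial_t^2+\alpha\partial_t-\partial_y^2,\qquad Q(a,b)=a_tb_t-a_yb_y,\qquad\sigma=Q(X,X),$$
$$G=g(z+X,y),\qquad U(X,y)=\tfrac12\langle GK',K'\rangle,\qquad\mathcal L=-\partial_z^2+\cos K .$$
The operator $\mathcal L$ has kernel $\mathbb RK'$, and the rest of its spectrum is $[1,\infty)$. Let $P$ be the orthogonal projection onto the complement of $K'$. We will need
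$$\langle K',K'\rangle=8,\qquad \mathcal L(zK')=-2K'',\qquad\langle zK',K''\rangle=-4 .$$

Substituting (3) into (1) gives exactly
$$D\eta+\mathcal L\eta+B\eta-(DX)K'=f+S,\tag{5}$$
where
$$f=\varepsilon(GK')_z-\sigma K''-\tfrac12\Gamma K'^2,\qquad Bw=-2Q(X,w_z)+((\sigma-\varepsilon G)w_z)_z,\qquad S=(DX)\eta_z-N,$$
$$N=\sqrt{1-\Gamma^2}\sin(K+\eta)-\sin K-\eta\cos K+\Gamma(\cos K-\cos(K+\eta)).$$
Multiplying (1) by $-\phi_x$ and integrating in $x$ gives the exact momentum balance
$$(\partial_t+\alpha)\mathsf P-\mathsf J_y+\varepsilon U_X+\varepsilon\langle G_zK',\eta_z\rangle+\tfrac\varepsilon2\langle G_z\eta_z,\eta_z\rangle=2\pi\Gamma,\tag{6}$$
with
$$\mathsf P=\mathsf mX_t-\langle\eta_t,\eta_z\rangle,\qquad\mathsf J=\mathsf mX_y-\langle\eta_y,\eta_z\rangle,\qquad\mathsf m=8-2\langle\eta,K''\rangle+\langle\eta_z,\eta_z\rangle .$$
Setting $\eta=0$ in (6) yields the equation of [1], whose solution we denote by $Y^0$:
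$$8DY^0+\varepsilon U_X(Y^0,y)=2\pi\Gamma .\tag{7}$$

To go further, we keep the response of the profile to the source $f$. Let $\mathcal H=\mathcal L-\partial_y^2$ and $\mathcal G=\mathcal H^{-1}P$. With $\mathcal A=\partial_z+\tanh z$ we have $\mathcal L=\mathcal A^*\mathcal A$ and $\mathcal A\mathcal A^*=1-\partial_z^2$. Hence $\mathcal G$ is explicit:
$$\mathcal G=\mathcal A^*(1-\partial_z^2)^{-1}(1-\partial_z^2-\partial_y^2)^{-1}\mathcal A .$$
It maps $H^k$ to $H^{k+2}$ uniformly in $L_y$.

For any front $Y$, form $G$, $\sigma$ and $f$ with $Y$ in place of $X$, and define
$$\chi=\mathcal Gf,\qquad\tilde\chi=\chi-\mathcal G(2Y_y\chi_{yz}+Y_{yy}\chi_z),\qquad m=8-2\langle\tilde\chi,K''\rangle .\tag{8}$$
The **dressed equation** is
$$\boxed{(\partial_t+\alpha)(mY_t)-\partial_y\big(mY_y-\langle\chi_y,\chi_z\rangle\big)+\varepsilon U_X(Y,y)+\varepsilon\langle G_zK',\tilde\chi_z\rangle=2\pi\Gamma .}\tag{9}$$
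It is closed in $Y$, local in time and nonlocal along the front.

Equation (9) is the Euler–Lagrange equation of $\iint e^{\alpha t}L_{\rm eff}\,dy\,dt$, where
$$L_{\rm eff}=4\sigma-\varepsilon U+2\pi\Gamma Y+\tfrac12\langle f,\chi\rangle+Y_y\langle\chi_y,\chi_z\rangle .\tag{10}$$
Indeed, a variation $\xi$ of $Y$ changes $f$ by $f'=\varepsilon\xi(G_zK')_z-2Q(Y,\xi)K''$. Since $\mathcal G$ is symmetric, the last two terms of (10) change by $\langle f',\tilde\chi\rangle+\xi_y\langle\chi_y,\chi_z\rangle$, up to a $y$ derivative. This gives (9).

## 3 Analytical results

### 3.1 Fronts in inhomogeneities that depend on both variables

The fast oscillations present in the data are measured by
$$\mu_0=\|\eta-\chi[X]\|_{H^9}+\|\eta_t\|_{H^8}+\|X_{tyy}\|_{H^6}+\|\partial_y(8X_{yy}-\varepsilon U_X)\|_{H^6}\quad\text{at }t=0 .$$
Admissible data always have $\mu_0\le C\varepsilon$. We call them *prepared* if $\mu_0\le C\varepsilon^{3/2}$. An example is a straight, uniformly moving front with $\eta=\chi[X]$ and $\eta_t=0$, launched where $g$ is independent of $y$ or at a distance $\frac12\ln(1/\varepsilon)$ from the tanh-shaped obstacles of [1].

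On a time interval $I_0$ we measure errors by
$$|||Z|||=\sup_{t\in I_0}\big(\|Z\|_{H^2}+\|Z_t\|_{H^1}+\|DZ\|_{H^1}\big).$$

**Theorem 1.** *There are $\varepsilon_0,\kappa_0,c,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$, parameters satisfying (2), and admissible data. Put $\mu_*(t)=\varepsilon^{3/2}+\mu_0e^{-c\delta t}$.*

*(a) The decomposition (3) persists on $I$, and*
$$\|\eta\|_{H^7}\le C\varepsilon,\qquad\|\eta-\chi[X]\|_{H^7}\le C\mu_*(t).$$

*(b) Let $I_0=[t_0,t_0+T/\delta]\subset I$, and let $Y^0$ solve (7) with the position and velocity of $X$ at $t_0$. Then (9) has a solution $Y$ on $I_0$ with*
$$Y=X,\qquad Y_t=\big(1-\tfrac14\langle\eta-\tilde\chi[X],K''\rangle\big)X_t\qquad\text{at }t=t_0,\tag{11}$$
*and*
$$|||X-Y^0|||\le C\varepsilon,\qquad|||X-Y|||\le C\varepsilon^{-1/4}\mu_*(t_0)^{3/2}.\tag{12}$$
*It is the only solution with these data that satisfies $|||X-Y|||\le\varepsilon$.*

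*(c) Let the system be damped. Suppose that for some curve $X_*(y)$,*
$$-8\partial_y^2+\varepsilon U_{XX}(X_*,y)\ge\varepsilon/\Lambda,\qquad|Y^0-X_*|\le\kappa_0\quad\text{for }t\ge t_0+T/\delta .$$
*Then (b) holds with $I_0=[t_0,\infty)$.*

The error of (9) is therefore $O(\varepsilon^2)$ for prepared data and $O(\varepsilon^{5/4})$ for all admissible data. In the damped case it is $O(\varepsilon^2)$ for all admissible data once $t_0\ge C\delta^{-1}\ln(1/\varepsilon)$. Bounds in the maximum norm follow with an extra factor $L_y^{1/2}$.

Condition (11) matches momenta to leading order. It reduces to $Y_t=X_t$ when $\eta=\tilde\chi[X]$.

The hypothesis of (c) concerns only the reduced equation (7). It expresses capture near a linearly stable shape, which is the type of behavior seen in [1] in front of a barrier and inside a well.

### 3.2 Motion in a homogeneous medium

Let $g=0$ and let the front be straight. Then $\chi$ equals $\frac12\dot Y^2zK'$ plus an even function, so $m=8+4\dot Y^2$. The steady speed $u$ of (9) solves $\alpha(8u+4u^3)=2\pi\Gamma$. This agrees through cubic order with the relation $8\alpha u/\sqrt{1-u^2}=2\pi\Gamma$ of [2].

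Now take $\alpha=0$, $\Gamma=\varepsilon$, and a kink initially at rest with $\eta=\eta_t=0$. Then $8\dot Y+4\dot Y^3=2\pi\varepsilon t=8\dot Y^0$. Integrating and using (12), we find
$$X-Y^0=-\frac{\pi^3}{512}\,\varepsilon+O(\varepsilon^{5/4})\qquad\text{at }t=\varepsilon^{-1/2}.$$
The first bound in (12) is thus sharp.

### 3.3 An $x$-dependent inhomogeneity and the position–width model

Let $\alpha=\Gamma=0$, $L_y=1$ and $g=g(x)$. Put
$$f_1=(GK')_z,\qquad U_1=-\langle f_1,zK'\rangle,\qquad\Sigma=\tfrac12\langle f_1,\mathcal L^{-1}Pf_1\rangle .$$
For a straight front, (10) becomes
$$L_{\rm eff}=4\dot Y^2+\dot Y^4-\tfrac\varepsilon2U_1\dot Y^2-\varepsilon U+\varepsilon^2\Sigma .\tag{13}$$
The position–width ansatz $\phi=K(\gamma(x-\Xi))$ gives instead
$$4\gamma\dot\Xi^2+\frac{\pi^2\dot\gamma^2}{3\gamma^3}-4\Big(\gamma+\frac1\gamma\Big)-\frac\varepsilon2\int g(\Xi+z)\gamma^2K'(\gamma z)^2dz .\tag{14}$$
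The ansatz of [5] replaces $\gamma$ by $\gamma/\sqrt{\mathcal F(\Xi)}$. This is a change of coordinates, so it has the same trajectories.

**Proposition 2.** *Let $g\not\equiv0$ be fixed and tend to zero at infinity. There are a point $x_0$ and a function $\zeta\not\equiv0$, independent of $\varepsilon$, with the following property. Release (14) from rest with $\Xi=x_0$ and $\gamma=1-\varepsilon U_1(x_0)/8$, and release the field from the same configuration. Then*
$$X-\Xi=\varepsilon\zeta(\delta t)+O(\varepsilon^{5/4})\qquad\text{on }[0,T/\delta].$$

*Proof.* Let $\Theta=\Sigma-U_1^2/16$. Since $\langle zK',\mathcal L(zK')\rangle=8$, the Cauchy–Schwarz inequality gives $\Theta\ge0$. Equality requires $(GK')_z=c_1K'+c_2K''$. Integration in $z$ then forces $c_1=0$ and $G\equiv c_2$, which is excluded. So $\Theta$ is positive and tends to zero at infinity, and we can choose $x_0$ with $\Theta'(x_0)\ne0$.

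Put $\beta_0=(4\dot\Xi^2-\varepsilon U_1(\Xi))/8$ and $\beta=\gamma-1-\beta_0$. As long as $\gamma-1$ and $\dot\gamma$ are $O(\delta^2)$, the equations of (14) give $\ddot\gamma=O(\delta^2)$ and $d^j\Xi/dt^j=O(\delta^j)$ for $1\le j\le3$. Hence $\ddot\beta_0=O(\delta^4)$, and the width equation reads
$$\tfrac{2\pi^2}3\ddot\beta+8\beta=O(\delta^4),\qquad\beta(0)=\dot\beta(0)=0 .$$
Thus $\beta$ and $\dot\beta$ are $O(\delta^3)$, and by continuity these bounds hold on $[0,T/\delta]$.

The position equation is now
$$\frac d{dt}\big[8(1+\beta_0)\dot\Xi+O(\delta^4)\big]=-\varepsilon U'-\varepsilon U_1'\beta_0+O(\delta^5).$$
Apart from the remainders, this is the equation of (13) with $\Sigma$ replaced by $U_1^2/16$. Write both equations as first-order systems for position and momentum in the time $\tau=\delta t$. Gronwall's inequality gives $Y-\Xi=\varepsilon\zeta+O(\varepsilon^{3/2})$, where
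$$8\zeta''+U''(Y^0)\zeta=\Theta'(Y^0),\qquad\zeta(0)=\zeta'(0)=0 .$$
In particular $\zeta''(0)\neq0$. The field data are admissible, so (12) completes the proof. ∎

The width variable captures only the part $U_1^2/16$ of the self-energy $\Sigma$. The missing part causes an error of the same order as that of the rigid ansatz.

## 4 Linear stability of the trapped front

The spectral formulas in Appendix B of [1] use a fitted deformation of the kink. The dressing (8) removes the fit.

Let $\alpha=\Gamma=0$, fix $L_y$, and fix $g$ even in $x$. The operator $\mathcal H$ is invertible on functions odd in $x$. The analytic implicit function theorem in $H^2$ therefore gives a static front
$$\phi_0=K+\varepsilon\chi_1+O(\varepsilon^2),\qquad\chi_1=\mathcal G(gK')_x .$$
Write $k_n=2\pi n/L_y$, and denote normalized Fourier coefficients in $y$ by hats.

**Proposition 3.** *Let $8v(y)=U_{XX}(0,y)-\partial_y^2\langle\chi_1,K''\rangle$. The eigenvalues of $-\partial_x\mathcal F\partial_x-\partial_y^2+\cos\phi_0$ issuing from $0$ and from $k_n^2\in(0,1)$ are*
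$$\lambda_0=\varepsilon\hat v_0+O(\varepsilon^2),\qquad\lambda_{n\pm}=k_n^2+\varepsilon(\hat v_0\pm|\hat v_{2n}|)+O(\varepsilon^2),$$
*where*
$$8\hat v_j=\tfrac12\int\hat g_j\,(K'^2)''dx+k_j^2\int(\hat g_jK')'\,(\mathcal L+k_j^2)^{-1}K''\,dx .$$

*Proof.* These unperturbed eigenvalues are isolated, with eigenfunctions $K'e^{\pm ik_ny}$, and the operator is an analytic self-adjoint family. The first-order shifts are therefore the eigenvalues of $-\partial_xg\partial_x-\chi_1\sin K$ compressed to the eigenspace [17]. This is the compression of multiplication by
$$\tfrac18\int\big(gK''^2-\chi_1K'^2\sin K\big)dx .$$
Differentiating $\mathcal LK'=0$ gives $\mathcal LK''=K'^2\sin K$. Hence
$$\int\chi_1K'^2\sin K\,dx=\langle\mathcal L\chi_1,K''\rangle=-\int gK'K'''dx+\partial_y^2\langle\chi_1,K''\rangle ,$$
and the multiplier equals $v$. For $n\ge1$ its matrix has diagonal entries $\hat v_0$ and off-diagonal entries $\hat v_{\pm2n}$. The formula for $\hat v_j$ follows from $\hat\chi_{1,j}=(\mathcal L+k_j^2)^{-1}P(\hat g_jK')'$. ∎

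Linearizing (7) gives only the first term of $v$. Linearizing (9) gives, to first order,
$$m\xi_{tt}-(m\xi_y)_y+\varepsilon U_{XX}\xi=0,\qquad m=8-2\varepsilon\langle\chi_1,K''\rangle .$$
The substitution $\xi\mapsto\sqrt m\,\xi$ turns this into a wave equation with potential $\varepsilon v$. So (9) reproduces the splitting at first order, whereas (7) misses its second term.

## 5 Conclusions and Future Challenges

We have determined the order of accuracy of the front equation of [1] and shown that a variable width does not raise it. The dressed equation (9) lowers the error from $\varepsilon$ to $\varepsilon^2$ for prepared data, with the position as its only unknown. With damping, preparation occurs by itself, and capture is described for all time.

The results are asymptotic. We have not computed the constants or performed simulations, so we make no claim for strong inhomogeneities or relativistic speeds, where the models of [5,6] perform well numerically. Those regimes, step-like inhomogeneities and undamped motion over longer times are natural next problems.

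## Appendix A – Persistence of the front

### A.1 Notation and basic bounds

The symbol $\partial$ stands for $\partial_t$ or $\partial_y$, and $(\cdot,\cdot)$ is the scalar product of $\|\cdot\|$. Let $\|v\|_k$ be the sum of the norms of all derivatives of $v$ in $(t,z,y)$ of order at most $k$. We write $v=O_k(\rho)$ if $\|v\|_k\le C\rho$. Define $|v|_k$ in the same way, using the supremum in $y$ of the $L^2_z$ norm, or of the modulus for functions independent of $z$.

By (2) and Sobolev's inequality,
$$|v|_0^2\le\|v\|^2+C\delta^{-1}\|v\|\|v_y\|,\qquad\|vw\|\le C\delta^{-1/2}\|v\|_i\|w\|_j\quad(i+j\ge2).\tag{A1}$$
The second bound also holds with $\langle v,w\rangle$ in place of $vw$.

Equation (1) has a global smooth solution, because its nonlinearity is globally Lipschitz and regularity persists in two dimensions. The constraint in (3) has derivative $8-\langle\eta,K''\rangle$ with respect to $X$. It therefore determines $X$ smoothly while $\eta$ is small.

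We have $\langle f,K'\rangle=\varepsilon U_X-2\pi\Gamma$. With $n_0=\langle\eta,K''\rangle$, equation (5) splits into
$$\begin{aligned}8DX-2Q(X,n_0)&=2\pi\Gamma-\varepsilon U_X-\langle S,K'\rangle-\langle(\sigma-\varepsilon G)\eta_z,K''\rangle,\\ D\eta+\mathcal L\eta+PB\eta&=Pf+PS .\end{aligned}\tag{A2}$$
Since $\langle S,K'\rangle=-n_0DX-\langle N,K'\rangle$, the first line expresses $(8-n_0)DX$ through derivatives of order at most one.

Define
$$\mathcal M=\delta\|\partial X\|+\|\partial^2X\|_7+\|\eta\|_9 .$$
Solving (A2) successively for the higher time derivatives and using (4) gives $\mathcal M(0)\le C\delta^2$.

Assume that $\mathcal M\le M\delta^2$ on an initial part of $I$. Constants depending on $M$ are written $C_M$, and $\delta$ is taken small in terms of $M$. By (A1),
$$|\partial X|_0\le C_M\delta,\qquad|\partial^2X|_6\le C_M\delta^{3/2}.$$
On $\|\cdot\|_k$ with $k\le8$, multiplication by $\partial X$ then has norm at most $C_M\delta$, and multiplication by $G$ is bounded. Also $N=O_8(C_M\delta^{7/2})$. Hence (A2) implies
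$$8DX=2\pi\Gamma-\varepsilon U_X+O_8(C_M\delta^3),\qquad\eta_{tt}+\mathcal H\eta=Pf+O_7(C_M\delta^3).\tag{A3}$$

### A.2 The energy estimate

**Lemma A.** *Let $\langle w,K'\rangle=0$ and $n=\langle w,K''\rangle$, and suppose that*
$$8D\xi-2Q(X,n)=\mathsf a,\qquad Dw+\mathcal Lw+PBw+2Q(X,\xi)K''=\mathsf b .$$
*Then $E=\|\partial\xi\|+\|w\|_1$ satisfies*
$$E(t)\le Ce^{-\nu t}E(0)+C\int_0^te^{-\nu(t-s)}(\|\mathsf a\|+\|\mathsf b\|)\,ds,$$
*where $\nu=c\delta$ and $c,C$ are independent of $M$. The same estimate holds for $\|\partial\xi\|$ when $8D\xi=\mathsf a$.*

*Proof.* Multiply the two equations by $\xi_t$ and $w_t$, and add. The coupling terms combine into
$$-2Q(X,n)\xi_t+2Q(X,\xi)n_t=2X_y\big[(n\xi_t)_y-(n\xi_y)_t\big].$$
In $(Bw,w_t)$ we have $(X_tw_{zt},w_t)=0$ and
$$2(X_yw_{yz},w_t)=-\frac d{dt}(X_yw_y,w_z)+(X_{ty}w_y,w_z)-(X_{yy}w_t,w_z).$$
Consider therefore
$$\begin{aligned}H={}&4\|\xi_t\|^2+4\|\xi_y\|^2+\tfrac12\big[\|w_t\|^2+\|w_y\|^2+(w,\mathcal Lw)\big]\\&-2(X_yn,\xi_y)-(X_yw_y,w_z)-\tfrac12((\sigma-\varepsilon G)w_z,w_z).\end{aligned}$$
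It is comparable to $E^2$, because the second line is at most $C_M\delta E^2$ in modulus. Every remaining commutator contains $\partial^2X$ or $\varepsilon G_t$, so
$$\dot H\le-\alpha(8\|\xi_t\|^2+\|w_t\|^2)+C_M\delta^{3/2}E^2+CE(\|\mathsf a\|+\|\mathsf b\|).$$
This proves the lemma on $[0,T/\delta]$, where $e^{-\nu t}$ is comparable to one.

In the damped case, let $\tilde\xi$ be $\xi$ minus its mean in $y$, so that $\|\tilde\xi\|\le C\delta^{-1}\|\xi_y\|$. Put
$$J=(8\xi_t-2X_tn,\tilde\xi)+(w_t,w).$$
Then $\delta|J|\le CE^2$. Differentiate $J$, use the equations, and integrate $(X_yn_y,\tilde\xi)$ and $(Bw,w)$ by parts. This gives
$$\dot J\le C(\|\xi_t\|^2+\|w_t\|^2)-cE^2+C_M\delta^{1/2}E^2+C\delta^{-1}E(\|\mathsf a\|+\|\mathsf b\|).$$
For a small fixed $\kappa$, the functional $H+\kappa\delta J$ is comparable to $E^2$. Its derivative is at most $-c\delta E^2+CE(\|\mathsf a\|+\|\mathsf b\|)$, which proves the estimate. For the scalar statement, omit $w$ throughout. ∎

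### A.3 Closing the bound on $\mathcal M$

The scalar estimate and (A3) give $\|\partial X\|\le C\delta$, with $C$ independent of $M$.

For $1\le j\le8$, apply Lemma A to $(\xi,w)=\partial_t^j(X,\eta)$, and call the corresponding quantity $E_j$. The forcing terms are
$$\mathsf a_j=-\varepsilon\partial_t^jU_X+2[\partial_t^j,Q(X,\cdot)]n_0-\partial_t^j\big(\langle S,K'\rangle+\langle(\sigma-\varepsilon G)\eta_z,K''\rangle\big),$$
$$\mathsf b_j=P\big(\varepsilon\partial_t^j(GK')_z-[\partial_t^j,B]\eta+\partial_t^jS\big)-\sum_{i=1}^{j-1}\binom jiQ(\partial_t^iX,\partial_t^{j-i}X)K'' .$$
The first term of each is bounded by $C\varepsilon\|X_t\|\le C\delta^3$ if $j=1$, and by $C_M\delta^4$ if $j\ge2$. All other terms contain two factors of size $C_M\delta^2$, so (A1) bounds them by $C_M\delta^{7/2}$. Hence $E_j\le C\delta^2$.

We recover the spatial derivatives from (A3). Its first relation trades $X_{yy}$ for $X_{tt}$, and induction on the number of $y$ derivatives gives $\|\partial^2X\|_7\le C\delta^2$. It follows that $\|f\|_7\le C\delta^2$. The second relation then gives
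$$\|\partial_t^j\eta\|_{H^{9-j}}\le C\|\partial_t^{j+2}\eta\|_{H^{7-j}}+C\delta^2,\qquad0\le j\le7 .$$
The cases $j=8,9$ are controlled by $E_8$, so downward induction yields $\|\eta\|_9\le C\delta^2$.

Thus $\mathcal M\le C\delta^2$ with $C$ independent of $M$. Taking $M=2C$ and using continuity, we obtain this bound on all of $I$. From now on $M$ is fixed.

### A.4 Decay of the fast oscillations

Set
$$\mu(t)=\delta^3+\|\eta_t\|_8+\|\partial^2X_t\|_6,\qquad\ell=(\delta\mu)^{1/2}.$$
Then $\delta^3\le\mu\le C\delta^2$, so $\delta^2\le\ell$ and $\delta^{-1/2}\mu\le C\ell$.

Since $f_t=O_7(\delta^3)$, differentiating (A3) gives
$$X_{ttt}-X_{tyy}=O_6(\delta^3),\qquad\eta_{ttt}+\mathcal H\eta_t=O_6(\delta^3).$$
The inductions of A.3 now show that $\mu$ is comparable to $\delta^3+\sum_{j=2}^8E_j$. We also have
$$8X_{tty}=\partial_y(8X_{yy}-\varepsilon U_X)+O_6(\delta^3),\qquad\eta_{tt}=-\mathcal H(\eta-\chi)+O_7(\delta^3).\tag{A4}$$
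Using these four relations to eliminate time derivatives gives $\mu(0)\le C(\delta^3+\mu_0)$. Moreover, (A1) gives $|\partial X_t|_5\le C\ell$.

For $j\ge2$, each term of $\mathsf a_j$ and $\mathsf b_j$ is of one of three types.

1. The first terms, and all terms containing $\sigma-\varepsilon G$, are $O_0(\delta^4)$.
2. The term $Q(X_t,X_t)K''$ is $O_0(\delta^2\ell)$.
3. Any other term is a factor of size $\delta^2$ times a derivative of $\eta_t$, $\partial X_{tt}$ or $\partial_tDX$. These have size at most $C\mu$, so the product is $O_0(\delta^{3/2}\mu)$.

All three are bounded by $C\delta^{5/2}\mu^{1/2}$. Lemma A and Young's inequality give
$$\mu(t)\le C\delta^3+Ce^{-\nu t}\mu(0)+\int_0^te^{-\nu(t-s)}\Big(\frac\nu2\mu(s)+C\delta^4\Big)ds .$$
Gronwall's inequality yields $\mu\le C\mu_*$. By (A4), $\eta-\chi=O_7(\mu)$. This proves Theorem 1(a).

## Appendix B – The residual of the dressed equation

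Here $\chi$, $\tilde\chi$ and $m$ are evaluated on the true front $X$.

### B.1 The equation for the radiation

We first show that
$$|\partial^2X|_5+|\chi|_6+|\eta|_6\le C\ell .\tag{B1}$$
The bound on $\partial X_t$ was obtained in A.4, and the bound on $X_{yy}$ follows from (A3). The operator $\mathcal G$ is convolution in $y\in\mathbb R$ with the kernel $\frac12\mathcal L^{-1/2}e^{-|y|\sqrt{\mathcal L}}P$, whose norm on $H^k(\mathbb R_z)$ is at most $Ce^{-|y|}$. Hence $|\chi|_6\le C|f|_6\le C\delta^2$. Finally, $|\eta-\chi|_6\le C\delta^{-1/2}\mu\le C\ell$.

It follows that a product of two factors taken from $\partial^2X$, $DX$, $\chi$, $\eta$ and their low-order derivatives has size $C\ell\delta^2\le C\delta\mu$.

Put $r=\eta-\tilde\chi$. Since $\tilde\chi-\chi=O_6(\delta^3)$, we have $r=O_6(\mu)$. Using (B1) and $\eta_t=O_8(\mu)$ in the second line of (A2), we obtain
$$\eta_{tt}+\mathcal H\eta+2PX_y\eta_{yz}=Pf+O_2(\delta\mu).$$
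Next,
$$f_{tt}=\varepsilon(GK')_{ztt}-2\big[Q(X,X_{tt})+Q(X_t,X_t)\big]K''=O_4(\delta\mu).$$
So $\chi_{tt}=O_4(\delta\mu)$, and by (8) and (B1), $\tilde\chi_{tt}=O_2(\delta\mu)$. Subtracting the equation for $\mathcal H\tilde\chi$ given by (8), we find
$$r_{tt}+\mathcal Hr=-\tilde\chi_{tt}-2PX_y(\eta-\chi)_{yz}+PX_{yy}\chi_z+O_2(\delta\mu)=O_2(\delta\mu).\tag{B2}$$

### B.2 A normal form

Let $\mathcal E(Y)$ be the left side of (9) minus $2\pi\Gamma$, and put $n=\langle r,K''\rangle$. Subtract the exact balance (6) from $\mathcal E(X)$. We have $m-\mathsf m=2n-\langle\eta_z,\eta_z\rangle$, and by (B1) the quantities
$$\langle\eta_z,\eta_z\rangle\partial X,\qquad\langle\eta_t,\eta_z\rangle,\qquad\langle\eta_y,\eta_z\rangle-\langle\chi_y,\chi_z\rangle$$
are $O_2(\ell\mu)$. Therefore
$$\mathcal E(X)=(\partial_t+\alpha)\big(2nX_t+O_2(\ell\mu)\big)-\partial_y\big(2nX_y+O_2(\ell\mu)\big)-\varepsilon\langle G_zK',r_z\rangle+O_1(\delta\ell\mu).$$

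The terms linear in $r$ are too large to estimate directly, but they oscillate. Put $\omega=\langle r,zK'\rangle$. Pairing (B2) with $zK'$ gives $D\omega=2n+O_2(\delta\mu)$. By (B1),
$$2n\,\partial X=D(\omega\,\partial X)+O_2(\ell\mu).\tag{B3}$$
Equation (B2) also gives $r=-\mathcal Gr_{tt}+O_2(\delta\mu)$. Since $G_t$ and $\alpha$ are of order $\delta$,
$$\varepsilon\langle G_zK',r_z\rangle=-(\partial_t+\alpha)\big[\varepsilon\langle G_zK',\partial_z\mathcal Gr_t\rangle\big]+O_1(\delta^3\mu),$$
and the bracket is $O_2(\delta^2\mu)$.

Define
$$8W=(\partial_t+\alpha)(\omega X_t)-\partial_y(\omega X_y),\qquad W=O_3(\delta\mu).$$
We have shown that
$$\mathcal E(X)=8DW+F_0,\qquad F_0=(\partial_t+\alpha)p+q_y+R,\qquad p,q=O_2(\ell\mu),\quad R=O_1(\delta\ell\mu).\tag{B4}$$
Differentiating $W$ and using (B3) once more gives
$$8W_t-2nX_t=\partial_y\big[(\omega X_t)_y-(\omega X_y)_t\big]+O_2(\ell\mu),\tag{B5}$$
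where the bracket is $O_2(\delta\mu)$.

## Appendix C – Comparison of the fronts

### C.1 A linear estimate

For a forcing written as $F=(\partial_t+\alpha)p+q_y+R$, put
$$\mathcal N(F)=\sup_{I_0}\big(\|p\|+\|q\|+\delta^{-1}\|R\|+\|F\|_{H^1}\big).$$

**Lemma C.** *Let $8DZ+\varepsilon VZ=F$ with $|V|+|V_y|\le C$, and let $Z_t(t_0)=\partial_yh_1+h_2$. On $I_0=[t_0,t_0+T/\delta]$,*
$$|||Z|||\le C\big(\|Z(t_0)\|_{H^2}+\|Z_t(t_0)\|_{H^1}+\|h_1\|+\delta^{-1}\|h_2\|+\delta^{-1}\mathcal N(F)\big).$$
*In the damped case, let $V_*(y)$ be bounded with $-8\partial_y^2+\varepsilon V_*\ge\varepsilon/\Lambda$. If $|V-V_*|$ is below a sufficiently small constant for $t\ge t_0+T/\delta$, the estimate holds on any longer interval, with a constant independent of its length.*

*Proof.* Let $A=-8\partial_y^2+\varepsilon V_*$, taking $V_*=1$ in the first case. Then $A\ge c(\varepsilon-\partial_y^2)$, so
$$\|A^{-1/2}\|\le C/\delta,\qquad\|A^{-1/2}\partial_y\|\le C .$$
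With $\Pi=8Z_t-p$, the equation becomes
$$8Z_t=\Pi+p,\qquad\Pi_t+\alpha\Pi=-AZ+\varepsilon(V_*-V)Z+q_y+R .$$
The energy $H=4\|Z\|^2+\frac12\|A^{-1/2}\Pi\|^2$ satisfies
$$\dot H\le-\alpha\|A^{-1/2}\Pi\|^2+C\delta|V-V_*|_0H+C\mathcal NH^{1/2}.$$
Gronwall's inequality gives the required bound on $\|Z\|$ up to the time $t_0+T/\delta$.

For later times we also use
$$\frac d{dt}(Z,A^{-1}\Pi)\le-\tfrac12\|Z\|^2+C\|A^{-1/2}\Pi\|^2+C|V-V_*|_0H+C\delta^{-1}\mathcal NH^{1/2}.$$
For small fixed $\kappa$, the functional $H+\kappa\delta(Z,A^{-1}\Pi)$ is comparable to $H$. When $|V-V_*|$ is small, its derivative is at most $-c\delta H+C\mathcal NH^{1/2}$. This extends the bound on $\|Z\|$.

Finally, apply the scalar case of Lemma A, starting at $t_0$, first to $8DZ=F-\varepsilon VZ$ and then to its $y$ derivative. This bounds $\|\partial Z\|_{H^1}$, and the equation itself bounds $\|DZ\|_{H^1}$. ∎

### C.2 The rigid model

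By (6), the difference $Z=X-Y^0$ has zero data and solves the equation of Lemma C with
$$V=\int_0^1U_{XX}(Y^0+sZ,y)\,ds,\qquad p=8X_t-\mathsf P,\qquad q=\mathsf J-8X_y,$$
$$R=-\varepsilon\langle G_zK',\eta_z\rangle-\tfrac\varepsilon2\langle G_z\eta_z,\eta_z\rangle .$$
Appendix A gives $p,q=O_2(\delta^3)$ and $R=O_1(\delta^4)$, so $\mathcal N\le C\delta^3$.

As long as $|Z|+|Z_y|\le\kappa_0$, Lemma C applies and gives $|||Z|||\le C\delta^2$. In case (c) we take $V_*=U_{XX}(X_*,y)$ and $\kappa_0$ small. By (A1) it follows that $|Z|+|Z_y|\le C\delta^{3/2}$, so the bound extends to all of $I_0$ by continuity.

This proves the first estimate in (12). In case (c) it also shows that $|X-X_*|\le2\kappa_0$ for $t\ge t_0+T/\delta$.

### C.3 The dressed model

Write
$$\mathcal E(Y)=8DY+\varepsilon U_X(Y,y)-2\pi\Gamma+\mathcal C(Y).$$
The correction $\mathcal C$ has the form $(\partial_t+\alpha)p+q_y+R$, with
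$$p=(m-8)Y_t,\qquad q=\langle\chi_y,\chi_z\rangle-(m-8)Y_y,\qquad R=\varepsilon\langle G_zK',\tilde\chi_z\rangle .$$
Equivalently,
$$\mathcal C(Y)=(m-8)DY+Q(m,Y)+\partial_y\langle\chi_y,\chi_z\rangle+R .\tag{C1}$$

We claim that on the ball $|||Y-X|||\le\delta^2$,
$$\mathcal N\big(\mathcal C(Y_1)-\mathcal C(Y_2)\big)\le C\delta^{3/2}d,\qquad d=|||Y_1-Y_2|||.\tag{C2}$$
On this ball $|\partial Y|_0\le C\delta$ and $\|\partial^2Y\|+\|DY\|_{H^1}\le C\delta^2$. Hence $f=O_1(\delta^2)$, and the difference of its two values is $O_1(\delta d)$.

The operator $\mathcal G$ gains two spatial derivatives, and
$$\tilde\chi=\chi-\mathcal G\big[(Y_y\chi_z)_y+Y_y\chi_{yz}\big].$$
It follows that
$$\|\chi\|_{H^3}+\|\chi_t\|_{H^2}+\|\tilde\chi\|_{H^2}+\|\tilde\chi_t\|_{H^1}+\|m-8\|_{H^2}+\|m_t\|_{H^1}\le C\delta^2 ,$$
and that the corresponding differences are at most $C\delta d$.

By (A1), the differences of $p$ and $q$ in $L^2$ are at most $C\delta^{3/2}d$. The same bound holds in $H^1$ for the first three terms of (C1). The difference of $R$ in $H^1$ is at most $C\delta^3d$. This proves (C2).

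We now seek $Y=X-W+Z$, and set $V=U_{XX}(X,y)$. By (B4), the equation $\mathcal E(Y)=0$ is equivalent to
$$\begin{aligned}8DZ+\varepsilon VZ={}&-F_0+\varepsilon VW-\big[\mathcal C(Y)-\mathcal C(X)\big]\\&-\varepsilon\big[U_X(Y,y)-U_X(X,y)-V(Y-X)\big].\end{aligned}\tag{C3}$$
The data (11) become $Z=W$ and $8Z_t=8W_t-2nX_t$ at $t_0$, with $n$ as in Appendix B.

Put $\varrho=\delta^{-1/2}\mu_*(t_0)^{3/2}$. Then $\varrho\le C\delta^{5/2}$, and on $I_0$
$$\delta\mu\le\ell\mu/\delta\le C\varrho .$$
In particular $|||W|||\le C\varrho$. By (B5), the data contribute at most $C\varrho$ in Lemma C. By (B4), $\mathcal N(-F_0+\varepsilon VW)\le C\delta\varrho$.

Both brackets in (C3) vanish at $Y=X$. The first obeys (C2). The second, counted as a term of type $R$, obeys the same Lipschitz bound, because $|Y-X|_0\le C\delta^{3/2}$ on the ball.

By Lemma C, solving the linear equation on the left of (C3) therefore defines a map with Lipschitz constant $C\delta^{1/2}$. For a suitable constant $C_1$, it sends the set $|||Z|||\le C_1\varrho$ into itself. Its fixed point gives a solution of (9) with data (11) and
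$$|||X-Y|||\le C\varrho=C\varepsilon^{-1/4}\mu_*(t_0)^{3/2}.$$
The same Lipschitz bound gives uniqueness in the ball $|||X-Y|||\le\varepsilon$.

In case (c), Section C.2 shows that $V$ stays close to $V_*$ at late times, so the argument applies on $[t_0,\infty)$. This completes the proof of Theorem 1. ∎
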